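\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand{\L}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\un}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
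\newtheorem{definition}[theorem]{Definition}

\title{Intertwining and Cutoff for Quantum Gibbs Samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Building on the intertwining approach to curvature bounds, we prove that interacting quantum spin systems thermalize abruptly. For finite-range Hamiltonians on $n$ sites, whose terms need not commute, the Gibbs sampler of Chen--Kastoryano--Gily\'en exhibits cutoff in trace distance at a time of order $\log n$, with window $O(\log\log n)$. This holds at every positive temperature in dimension one and at high temperature in every dimension, and the worst case is taken over all initial states, entangled or not. It is a quantum counterpart of the cutoff theorem of Lubetzky--Sly for Glauber dynamics. We derive it from a cutoff criterion for quasi-local quantum Markov semigroups, whose bound on the window does not require detailed balance.
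\end{abstract}

\maketitle

\section{Introduction}

A family of Markov processes exhibits cutoff if its distance to equilibrium falls from almost one to almost zero in a period that is negligible compared with the mixing time. Functional inequalities often determine the order of the mixing time, but cutoff is a finer property and is much harder to establish in the presence of interactions. For Glauber dynamics on lattices under strong spatial mixing it was proved by Lubetzky and Sly \cite{LS13,LS14}. More recently, Salez found a general mechanism for cutoff in terms of curvature and the concentration of information \cite{Sal24,Sal25}.

The study of cutoff for quantum Markov semigroups was begun by Kastoryano, Reeb and Wolf \cite{KRW12}. They considered tensor powers, and proved cutoff for primitive semigroups with separable initial states and for semigroups whose unique stationary state is pure. Vernier \cite{Ver20} studied quadratic fermionic systems and raised the problem of passing to interacting ones. Since then, Chen, Kastoryano and Gily\'en \cite{CKG23} have constructed an analog of Glauber dynamics for noncommuting Hamiltonians, and its convergence has been studied intensively \cite{RFA24,BC25}. The strongest results are modified logarithmic Sobolev inequalities with size-independent constants, due to Chen, Ding and Lu \cite{CDL26} and to Gao, Guo and Wang \cite{GGW26}. They give mixing in time $O(\log n)$ at high temperature and in one dimension. To our knowledge, cutoff has remained open in both regimes.

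In this article we prove it in both. More precisely, for fixed $\epsilon\in(0,1/2)$ and large $n$, the worst-case mixing times in trace distance satisfy
\begin{equation*}
c\log n\le \tmix(1-\epsilon)\le\tmix(\epsilon)\le \tmix(1-\epsilon)+C\log\frac{\log n}{\epsilon}.
\end{equation*}
Translation invariance is not assumed. The window has the same order as in \cite{LS13}. We do not claim that it is optimal, and we do not identify the leading constant of the mixing time.

The arguments of Lubetzky and Sly condition on a random sequence of local updates, and no such description is available for these samplers. We start instead from the idea behind the intertwining curvature of M\"unch, Wirth and Zhang \cite{MWZ24}, which goes back to \cite{CM17,WZ21}: gradient estimates can be obtained by lifting the generator to an operator on all vector fields. Positive intertwining curvature turns out to give a bounded window at once. For Gibbs samplers we have no control of the sign of the curvature term in the lifted generator, but this term is localized in space, and that is enough for a Poincar\'e inequality on blocks of logarithmic size. We use intertwining twice more, for the modular group and for an auxiliary Laplacian, to return from blocks to single sites.

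Entanglement is a further obstacle, because pure initial states can have macroscopic fluctuations. We deal with it by following the initial state that maximizes the relative entropy at time $t$. This state is an eigenstate of the evolved log-likelihood ratio, so it contributes nothing to the one variance that matters.

\subsection{Overview of related results}

Table \ref{tab:overview} places our results among the known ones. For the Ising model, the window was later reduced to $O(1)$ \cite{LS16}.

\begin{table}[!htbp]
\caption{Mixing and cutoff for lattice dynamics.}\label{tab:overview}
\begin{tabular}{c|c|c}
Dynamics & Mixing in time $O(\log n)$ & Cutoff\\ \hline
Glauber, strong spatial mixing & yes & yes \cite{LS13,LS14}\\ \hline
Quantum tensor powers & yes \cite{KRW12} & in special cases \cite{KRW12}\\ \hline
Gibbs sampler, high temperature & yes \cite{RFA24,CDL26} & Theorem \ref{thm:main}\\ \hline
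Gibbs sampler, dimension one & yes \cite{CDL26,GGW26} & Theorem \ref{thm:main}
\end{tabular}
\end{table}

Several of our tools have predecessors. The differential inequality that turns a bound on the variance of information into a bound on the window is due to Salez \cite{Sal25}; see also \cite{PS25}. For classical chains, the bound on the window under positive curvature is due to Pedrotti and Salez \cite{PS26}. Finite speed of propagation for the gradients used below goes back to \cite{MZ95}. In dimension one, a sharper form of our bound on conditional relative entropies follows from \cite[Theorems 3.1 and 3.2]{GGW26}, where second variations of these entropies also play a role. Our proof of that bound works in every dimension. The modified logarithmic Sobolev inequalities of \cite{CDL26,GGW26} are used as black boxes.

\subsection{Plan of the paper}

In Section \ref{sec:QMS} we treat general quantum Markov semigroups. We show that positive curvature gives a bounded window (Proposition \ref{prop:curv}), derive a Poincar\'e inequality for quasi-local generators by intertwining (Proposition \ref{prop:poincare}), and prove the cutoff criterion (Theorem \ref{thm:criterion}). As first examples we discuss noisy Hamiltonian dynamics and Davies generators.

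Section \ref{sec:Gibbs} concerns noncommuting Gibbs states. We bound the conditional relative entropies of blocks by the entropy production (Proposition \ref{prop:blocks}) and deduce cutoff for the Gibbs sampler (Theorem \ref{thm:main}).

\section{Intertwining and cutoff for quantum Markov semigroups}\label{sec:QMS}

In this section we bound the width of the mixing window, first under a curvature condition and then for quasi-local generators.

We begin with notation. Let $\M$ be a full matrix algebra with trace $\tr$, operator norm $\norm\cdot$ and Schatten norms $\norm\cdot_p$. For $\rho\ge0$ we write $\rho(A)=\tr(\rho A)$, and $\abs A^2=A^*A$. The generator of a quantum Markov semigroup $P_t=e^{-t\L}$ has the form
\begin{equation}\label{eq:lindblad}
\L(A)=\Theta^*A+A\Theta-\Psi(A),\qquad \Psi(A)=\sum_kV_k^*AV_k,\qquad \Theta+\Theta^*=\Psi(\un),
\end{equation}
where the sum may be an integral. Its carr\'e du champ is
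\begin{equation*}
\Gamma(A)=\tfrac12\big(\L(A)^*A+A^*\L(A)-\L(A^*A)\big)=\tfrac12\sum_k\abs{[V_k,A]}^2 .
\end{equation*}
Trace adjoints are marked by $\dagger$. We assume that there is a faithful state $\sigma$ with $P_t^\dagger\rho\to\sigma$ for all states $\rho$, and put
\begin{equation*}
\delta(t)=\max_\rho\tfrac12\norm{P_t^\dagger\rho-\sigma}_1,\qquad \tmix(\epsilon)=\inf\{t\ge 0:\delta(t)\le\epsilon\}.
\end{equation*}
For $\epsilon\in(0,1/2)$, the \emph{window} is $w(\epsilon)=\tmix(\epsilon)-\tmix(1-\epsilon)$. A sequence of semigroups exhibits \emph{cutoff} if $w(\epsilon)/\tmix(\epsilon)\to0$ for every such $\epsilon$.

Differentiating $s\mapsto P_{t-s}\abs{P_sA}^2$ gives
\begin{equation}\label{eq:interp}
P_t\abs A^2-\abs{P_tA}^2=2\int_0^tP_{t-s}\Gamma(P_sA)\,ds .
\end{equation}
For self-adjoint $A$, with $\Var_\rho(A)=\rho(A^2)-\rho(A)^2$, this yields
\begin{equation}\label{eq:var}
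\Var_{P_t^\dagger\rho}(A)=\Var_\rho(P_tA)+2\int_0^t\rho\big(P_{t-s}\Gamma(P_sA)\big)\,ds .
\end{equation}
The first term on the right vanishes if $\rho$ is an eigenstate of $P_tA$. The next result is the simplest use of this observation. Its hypothesis holds whenever the intertwining curvature of \cite{MWZ24} is at least $K$.

\begin{proposition}\label{prop:curv}
Let $K>0$. If $\Gamma(P_tA)\le e^{-2Kt}P_t\Gamma(A)$ for all self-adjoint $A$ and $t\geq0$, then $w(\epsilon)\le\frac1{2K}\log(1+2\epsilon^{-3})$.
\end{proposition}
\begin{proof}
Let $t=\tmix(1-\epsilon)$ and $s=\frac1{2K}\log(1+2\epsilon^{-3})$. Choose a self-adjoint contraction $A$ such that the top eigenvalue of $P_{t+s}A$ is $\sigma(A)+2\delta(t+s)$, and let $\psi$ be a corresponding eigenstate. By \eqref{eq:interp} and the hypothesis, $\Gamma(P_sA)\le K/(e^{2Ks}-1)$. Hence $2\int_0^\infty\norm{\Gamma(P_{s+r}A)}\,dr\le\epsilon^3/2$.

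By \eqref{eq:var}, the observable $P_sA$ has variance at most $\epsilon^3/2$ in both $P_t^\dagger\psi$ and $\sigma$, while its means differ by $2\delta(t+s)$. If $\delta(t+s)>0$, Chebyshev's inequality gives $1-\epsilon\ge\delta(t)\ge1-\epsilon^3/\delta(t+s)^2$. Thus $\delta(t+s)\le\epsilon$.
\end{proof}

\subsection{Intertwining for quasi-local generators}

From now on, $\Lambda$ is a box in $\mathbb Z^d$ with $n\ge3$ sites, and $\M=M_q(\mathbb C)^{\otimes\Lambda}$ with $q\ge2$. We use the $\ell^\infty$-distance $\abs{i-j}$, with balls $B(i,r)\subset\Lambda$. The letters $c,C,\mu,v$ denote positive constants that depend only on $d$, $q$ and the constants in the hypotheses, and never on $n$ or $\epsilon$. The values of $c$ and $C$ may change from line to line.

For $B\subset\Lambda$, let $\M_B$ be the algebra of operators supported in $B$, and let $U_B\subset\M_B$ be the set of the $q^{2\abs B}$ tensor products of generalized Pauli unitaries. The trace-preserving conditional expectation onto $\M_{B^c}$ is $E_B(A)=\avg_{u\in U_B}u^*Au$. Our gradient is
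\begin{equation*}
\partial\colon\M\to\M^\Lambda,\qquad\partial A=(\partial_jA)_{j\in\Lambda},\qquad \partial_j=\id-E_j .
\end{equation*}
After ordering the sites, we have
\begin{equation}\label{eq:tele}
\id-E_B=\sum_{k\in B}E_{\{j\in B:\,j<k\}}\,\partial_k .
\end{equation}
A linear map on $\M$ is \emph{supported in $B$} if it is the tensor product of a map on $\M_B$ and the identity.

\begin{definition}
A generator is \emph{quasi-local} if $\L=\sum_{i\in\Lambda}\L_i$, where each $\L_i$ generates a quantum Markov semigroup, $\norm{\L_i}\le C$, and for every integer $r\ge0$ there is a linear map $T_{i,r}$ supported in $B(i,r)$ with $\norm{\L_i-T_{i,r}}\le Ce^{-cr}$.
\end{definition}

Replacing $T_{i,r}(A)$ by $T_{i,r}(A)-T_{i,r}(\un)A$ and taking differences in $r$, we see that a quasi-local generator satisfies the hypotheses of the next lemma for the operator norm.

\begin{lemma}\label{lem:intertwining}
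Let $\norm\cdot_*$ be a norm on $\M$. Let $\G=\sum_{i\in\Lambda}\sum_{r\ge0}W_{i,r}$, where $W_{i,r}$ is supported in $B(i,r)$, $W_{i,r}(\un)=0$, and $\norm{[\partial_j,W_{i,r}]E_S}_*\le Ce^{-cr}$ for all $j$ and all $S\subset B(i,r)$. Then $\partial\G=\vec\G\partial$ for an operator on $\M^\Lambda$ of the form
\begin{equation*}
(\vec\G\xi)_j=\G\xi_j+\sum_kR_{jk}\xi_k,\qquad\norm{R_{jk}}_*\le Ce^{-2\mu\abs{j-k}}.
\end{equation*}
If moreover $\norm{e^{-t\G}}_*\le1$ for $t\ge0$, then
\begin{equation*}
\norm{\partial_je^{-t\G}A}_*\le\sum_ke^{vt-\mu\abs{j-k}}\norm{\partial_kA}_* .
\end{equation*}
\end{lemma}
\begin{proof}
Let $B=B(i,r)$. The commutator $[\partial_j,W_{i,r}]$ vanishes if $j\notin B$. Otherwise it annihilates $\M_{B^c}$, so it equals $[\partial_j,W_{i,r}](\id-E_B)$. Insert \eqref{eq:tele} and collect the coefficients of $\partial_k$. Only $r\ge\abs{j-k}/2$ contributes to $R_{jk}$, with at most $(2r+1)^d$ centers for each $r$. This proves the first claim.

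Now fix $k$ and equip $\M^\Lambda$ with the norm $\max_je^{\mu\abs{j-k}}\norm{\xi_j}_*$. The part $\xi\mapsto(\G\xi_j)_j$ of $\vec\G$ generates contractions, and $R$ has norm at most $v=C\sum_{x\in\mathbb Z^d}e^{-\mu\abs x}$. Therefore $e^{-t\vec\G}$ has norm at most $e^{vt}$. Apply this to the vector field that equals $\partial_kA$ at $k$ and zero elsewhere, and sum over $k$.
\end{proof}

\begin{proposition}\label{prop:poincare}
Let $\L$ be quasi-local. For every $C_0$ there is $C_1$ such that the following holds for $\ell\ge C_1\log n$ and $B_i=B(i,\ell)$. Let $t\le C_0\log n$, and let $A=A^*$ and $N_i\in\M_{B_i^c}$ have norm at most $C_0n$. If $\rho$ is an eigenstate of $P_tA$ or a product state, then
\begin{equation*}
\Var_{P_t^\dagger\rho}(A)\le4\sum_{i\in\Lambda}(P_t^\dagger\rho)\big(\abs{A-N_i}^2\big)+1 .
\end{equation*}
\end{proposition}
\begin{proof}
We write $\eta$ for errors bounded by $n^Ce^{-c\ell}$, where $C$ may depend on $C_0$. Let $s\le t$. By Lemma \ref{lem:intertwining} and \eqref{eq:tele}, $P_sN_i$ is within distance $\eta$ of the algebra $\M_{B(i,\ell/2)^c}$. The restriction of $\L_i$ to this algebra has norm at most $Ce^{-c\ell}$. Hence the carr\'e du champ $\Gamma_i$ of $\L_i$ satisfies $\Gamma_i(P_sN_i)\le\eta$. Since $\Gamma_i$ is a positive quadratic map and $\Gamma_i\le\Gamma$, we get
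\begin{equation*}
\Gamma_i(P_sA)\le2\Gamma(P_s(A-N_i))+\eta .
\end{equation*}
Using \eqref{eq:interp} for $A-N_i$, we obtain
\begin{equation*}
2\int_0^t\rho\big(P_{t-s}\Gamma_i(P_sA)\big)\,ds\le2\rho\big(P_t\abs{A-N_i}^2\big)+\eta .
\end{equation*}
Summation over $i$ and \eqref{eq:var} settle the case of an eigenstate.

If $\rho=\bigotimes_i\rho_i$, the slice maps $\rho_i\otimes\id$ are commuting orthogonal projections for the form $\rho(X^*Y)$. Hence $\Var_\rho(Y)\le\sum_i\rho(\abs{Y-Y_i}^2)$ for all choices of $Y_i\in\M_{\{i\}^c}$. With $Y=P_tA$ and $Y_i=E_iP_tN_i$, the $i$-th term is again at most $2\rho(P_t\abs{A-N_i}^2)+\eta$.
\end{proof}

\begin{remark}
Some restriction on $\rho$ is necessary. Take $\L=\sum_j\partial_j$ on qubits, let $A$ be the total magnetization and let $\rho$ be the GHZ state. The left side is at least $n^2e^{-2t}$, whereas the right side is $O(n\ell^{2d})$ for $N_i=E_{B_i}A$.
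\end{remark}

\subsection{Conditional relative entropy}

In this subsection we assume that $E_i\sigma\le C\sigma$ for all $i$. Iteration gives $E_B\sigma\le C^{\abs B}\sigma$, and in particular $\sigma\ge e^{-Cn}$. For $\rho\ge0$, not necessarily normalized, let $D(\rho\|\sigma)=\rho(\log\rho-\log\sigma)$ and
\begin{equation*}
D_B(\rho)=D(\rho\|\sigma)-D(E_B\rho\|E_B\sigma)=D(\rho\|E_B\rho)+\rho(\log E_B\sigma-\log\sigma).
\end{equation*}
The second expression shows that $D_B$ is convex and positively homogeneous. Data processing, the bound $\rho\le q^{2\abs B}E_B\rho$ and the operator monotonicity of the logarithm give
\begin{equation}\label{eq:DB}
0\le D_B(\rho)\le C\abs B\tr\rho .
\end{equation}
For a Hilbert--Schmidt operator $X$ from any Hilbert space into $(\mathbb C^q)^{\otimes\Lambda}$, we set $\Phi_B(X)=D_B(XX^*)$. The following semiconcavity property will replace the chain rule.

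\begin{lemma}\label{lem:semi}
If $\norm X_2\le2$ and $0<\norm Y_2\le2$, then
\begin{equation*}
\Phi_B(X+Y)+\Phi_B(X-Y)-2\Phi_B(X)\le C\Big(\abs B+\log\frac4{\norm Y_2}\Big)\norm Y_2^2 .
\end{equation*}
\end{lemma}
\begin{proof}
The operators $\rho_\pm=(X\pm Y)(X\pm Y)^*$ have mean $\rho=XX^*+YY^*$. Therefore
\begin{equation*}
D_B(\rho_+)+D_B(\rho_-)-2D_B(\rho)=\sum_\pm\big(D(\rho_\pm\|\rho)-D(E_B\rho_\pm\|E_B\rho)\big)\le\sum_\pm D(\rho_\pm\|\rho).
\end{equation*}
They are partial traces of the rank-one operators $|X\pm Y\rangle\langle X\pm Y|$, whose mean is $|X\rangle\langle X|+|Y\rangle\langle Y|$. By data processing and the subadditivity of $a\mapsto-\tr(a\log a)$ on positive operators, the last sum is at most
\begin{equation*}
g(X+Y)+g(X-Y)-2g(X)-2g(Y),\qquad g(X)=\norm X_2^2\log\norm X_2^2 .
\end{equation*}
The function $g$ is $C^1$, and its Hessian, which exists except at zero, is bounded above on bounded sets. So the first three terms add up to at most $C\norm Y_2^2$. Finally, $D_B(\rho)\le\Phi_B(X)+\Phi_B(Y)\le\Phi_B(X)+C\abs B\norm Y_2^2$ by convexity and \eqref{eq:DB}.
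\end{proof}

\begin{corollary}\label{cor:second}
Let $\rho$ be a faithful state, $\phi=\log\rho-\log\sigma$ and $\phi_B=\log E_B\rho-\log E_B\sigma\in\M_{B^c}$. Then
\begin{equation*}
\rho\big(\abs{\phi-\phi_B}^2\big)\le C(\abs B+\log n)\big(D_B(\rho)+1/n\big).
\end{equation*}
\end{corollary}
\begin{proof}
Let $X=\rho^{1/2}$ and $m=\norm{(\phi-\phi_B)X}_2$. We may assume $m>0$, and set $Y=-(\phi-\phi_B)X/m$. The gradient of $D_B$ at $\rho$ is $\phi-\phi_B$, so $k(h)=(\Phi_B(X+hY)-\Phi_B(X))/h$ tends to $-2m$ as $h\downarrow0$. For $h\le1$, Lemma \ref{lem:semi} with center $X+hY/2$ gives
\begin{equation*}
k(h)-k(h/2)\le Ch\big(\abs B+\log(8/h)\big).
\end{equation*}
Summing over $h,h/2,h/4,\dots$ and using $\Phi_B\ge0$, we find
\begin{equation*}
2m\le D_B(\rho)/h+Ch\big(\abs B+\log(8/h)\big).
\end{equation*}
Take $h^2=c(D_B(\rho)+1/n)/(\abs B+\log n)$. Then $h\le1$ by \eqref{eq:DB}, and $\log(8/h)\le C\log n$.
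\end{proof}

\subsection{A criterion for cutoff}

The \emph{entropy production} of a positive definite $\rho$ is
\begin{equation*}
\I(\rho)=\tr\big(\L^\dagger(\rho)(\log\rho-\log\sigma)\big)=-\frac d{dt}\Big|_{t=0}D(P_t^\dagger\rho\|\sigma).
\end{equation*}
We call $\L$ \emph{KMS-symmetric} if it is self-adjoint for $\langle X,Y\rangle_{\mathrm{KMS}}=\tr(\sigma^{1/2}X^*\sigma^{1/2}Y)$.

\begin{theorem}\label{thm:criterion}
Assume that
\begin{itemize}
\item[(a)] $\L$ is quasi-local,
\item[(b)] $E_i\sigma\le C\sigma$ for all $i\in\Lambda$,
\item[(c)] $\I(\rho)\ge cD(\rho\|\sigma)$ for all faithful states $\rho$,
\item[(d)] $\sum_iD_{B(i,\ell)}(\rho)\le C(\ell\log n)^C(\I(\rho)+1)$ for all faithful states $\rho$ and integers $\ell\ge1$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(i)] One has $w(\epsilon)\le C\log(\epsilon^{-1}\log n)$. The same bound holds for the window from any fixed product state.
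\item[(ii)] If $\L$ is KMS-symmetric, then $c\log n\le\tmix(1-\epsilon)\le\tmix(\epsilon)\le C\log n$ for $n\ge n_0(\epsilon)$. In particular, there is cutoff as $n\to\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
By (b), (c) and Pinsker's inequality, $\delta(t)^2\le Cne^{-ct}$. This gives the upper bound in (ii), and a time $T=C\log n$ with $\delta(T-1)\le n^{-2}$. In particular, $t_0=\tmix(1-\epsilon)\le T-1$. We fix $\ell=\lceil C\log n\rceil$ with $C$ large, and put $B_i=B(i,\ell)$.

We first prove (i). For a state $\psi$ let
\begin{equation*}
\rho_t^\psi=(1-n^{-2})P_t^\dagger\psi+n^{-2}\sigma,\qquad F(t)=\max_\psi D(\rho^\psi_t\|\sigma).
\end{equation*}
The function $F$ is locally Lipschitz and nonincreasing, and $F(t)\ge\delta(t)^2$ by Pinsker's inequality. Fix $t\in(t_0,t_0+1)$ at which $F$ is differentiable. By convexity there is a pure maximizer $\psi$. Put $\rho=\rho_t^\psi$ and $\phi=\log\rho-\log\sigma$. Since $s\mapsto D(\rho_s^\psi\|\sigma)$ touches $F$ from below at $t$, we have $F'(t)=-\I(\rho)$.

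Maximality in $\psi$ gives $\psi'(P_t\phi)\le\psi(P_t\phi)$ for all states $\psi'$, so $\psi$ is an eigenstate of $P_t\phi$. Moreover, $\norm\phi,\norm{\phi_{B_i}}\le Cn$ and $P_t^\dagger\psi\le2\rho$. Proposition \ref{prop:poincare}, Corollary \ref{cor:second} and (d) now yield
\begin{equation}\label{eq:varent}
\begin{aligned}
\Var_\rho(\phi)&\le\Var_{P_t^\dagger\psi}(\phi)+4n^{-2}\norm\phi^2\\
&\le C+8\sum_i\rho\big(\abs{\phi-\phi_{B_i}}^2\big)\le C(\log n)^C\big(1-F'(t)\big).
\end{aligned}
\end{equation}

Next we bound this variance from below. Let $(\sigma_j,e_j)$ and $(\rho_k,f_k)$ be the eigenvalues and orthonormal eigenvectors of $\sigma$ and $\rho$. As in \cite{NS09}, let $Z$ be a random variable taking the value $\log(\rho_k/\sigma_j)$ with probability $\rho_k\abs{\langle e_j,f_k\rangle}^2$. It has mean $F(t)$ and variance $\Var_\rho(\phi)$, and $\mathbb Ee^{-Z}=1$. Since $\frac12\norm{\rho-\sigma}_1\le1-\epsilon$, the inequalities of Powers--St\o rmer, Cauchy--Schwarz and Chebyshev give, if $F(t)>0$,
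\begin{equation*}
\epsilon\le\tr(\rho^{1/2}\sigma^{1/2})=\mathbb Ee^{-Z/2}\le e^{-F(t)/4}+\mathbb P\big(Z<F(t)/2\big)^{1/2}\le\frac{4+2\Var_\rho(\phi)^{1/2}}{F(t)} .
\end{equation*}
Together with \eqref{eq:varent}, this shows that $\epsilon^2F^2\le Q(1-F')$ almost everywhere on $(t_0,t_0+1)$, where $Q=C(\log n)^C\ge1$.

Suppose that $F(t_0+1)>2Q/\epsilon^2$. Then $\epsilon^2F^2/Q\ge2$ on the whole interval, so $(1/F)'\ge\epsilon^2/(2Q)$ almost everywhere, and integration gives a contradiction. Hence, by (c),
\begin{equation*}
\delta(t_0+1+s)^2\le F(t_0+1+s)\le2Q\epsilon^{-2}e^{-cs},
\end{equation*}
which proves the bound on $w(\epsilon)$. For a fixed product state $\psi$, the same argument applies to $F(t)=D(\rho_t^\psi\|\sigma)$, using the second case of Proposition \ref{prop:poincare}.

Now we prove the lower bound in (ii). Let $z_i\in\M_{\{i\}}$ be self-adjoint, traceless and of norm one, and let $a_i=z_i-\sigma(z_i)$. By (b) and the operator monotonicity of the square root,
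\begin{equation*}
\langle a_i,a_i\rangle_{\mathrm{KMS}}\ge c\tr\big(E_i(\sigma)a_i^2\big)\ge c .
\end{equation*}
By (a), $\norm{\L a_i}\le C$. Jensen's inequality for the spectral measure of $\L$ gives $\langle a_i,P_ta_i\rangle_{\mathrm{KMS}}\ge ce^{-Ct}$, and so $\norm{P_ta_i}\ge ce^{-Ct}$.

Let $t\le T$. By Lemma \ref{lem:intertwining}, $P_ta_i$ is within $1/(2n)$ of a self-adjoint element of $\M_{B_i}$. Choose at least $cn\ell^{-d}$ sites whose balls $B_i$ are disjoint, and let $A=\sum\pm a_i$ be the sum over these sites. Top eigenvalues of operators with disjoint supports add. Thus, for suitable signs, $P_tA$ has an eigenstate $\psi$ with eigenvalue at least $cn\ell^{-d}e^{-Ct}-1$, whereas $\sigma(A)=0$.

Proposition \ref{prop:poincare} with $N_i=E_{B_i}A$ gives $\Var_{P_t^\dagger\psi}(A)\le Cn\ell^{2d}$. Applied to an eigenstate of $P_TA$, it also gives $\Var_\sigma(A)\le Cn\ell^{2d}$, because $\delta(T)\le n^{-2}$ and $\norm A\le2n$. By Chebyshev's inequality, $\delta(c\log n)\to1$ for a sufficiently small $c$.
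\end{proof}

\begin{example}
Let $H$ be a finite-range Hamiltonian of bounded strength, let $p>0$ be fixed, and let $\L=-\ii[H,\cdot\,]+p\sum_j\partial_j$. This is Hamiltonian dynamics under depolarizing noise, with $\sigma=q^{-n}\un$. Here $\I\ge p\sum_jD_{\{j\}}$, and $D_B\le\sum_{j\in B}D_{\{j\}}$ by strong subadditivity. So (a)--(d) hold, and the window is $O(\log\log n)$, however weak the noise is. If $H$ commutes with $A=\sum_iz_i$, as in the Heisenberg model, then $P_tA=e^{-pt}A$. The last paragraph of the proof then applies, and there is cutoff.
\end{example}

\begin{example}
Let $\L=\sum_i\L_i$ be the Davies generator of a commuting finite-range Hamiltonian, with all single-site couplings and bounded positive rates. Conditions (a) and (b) hold at every positive temperature. Let $\mathcal E_B$ be the conditional expectation onto the kernel of $\sum_{i\in B}\L_i$. This kernel lies in $\M_{B^c}$, so $D_B(\rho)\le D(\rho\|\mathcal E_B^\dagger\rho)$ by the chain rule and data processing. Consequently, if the entropy production of $\sum_{i\in B}\L_i$ is at least $cD(\rho\|\mathcal E_B^\dagger\rho)$ uniformly over balls $B$, then (c) and (d) hold and there is cutoff.
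\end{example}

\section{Cutoff for quantum Gibbs samplers}\label{sec:Gibbs}

In this section we verify the hypotheses of Theorem \ref{thm:criterion} for noncommuting Hamiltonians. Most of the work goes into condition (d).

Let $H=\sum_Sh_S$ with self-adjoint $h_S\in\M_S$, where $\operatorname{diam}S\le r_0$ and $\sum_{S\ni i}\norm{h_S}\le J$ for all $i$. Fix $\beta>0$ and put
\begin{equation*}
\sigma=e^{-\beta H}/\tr e^{-\beta H},\qquad\alpha_z(A)=\sigma^{\ii z}A\sigma^{-\ii z},\qquad\norm X_\sigma=\norm{X\sigma^{1/2}}_2 .
\end{equation*}
Throughout the section, either $d=1$, or $\beta\le\beta_0$ for a sufficiently small $\beta_0=\beta_0(d,q,r_0,J)$. Constants may depend on $\beta$ unless stated otherwise. In both cases,
\begin{equation}\label{eq:analytic}
\norm{\alpha_z(A)}\le C^{\abs B}\norm A,\qquad A\in\M_B,\quad\abs{\operatorname{Im}z}\le2 .
\end{equation}
Indeed, by expanding $A$ in the basis $U_B$, it suffices to consider an operator $a$ at a single site $i$. For $d=1$ this is Araki's theorem \cite{Ara69}; see also \cite{PGPH23}. For small $\beta$ it follows from the exponential series, since
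\begin{equation}\label{eq:nested}
\operatorname{ad}_H^m(a)\in\M_{B(i,mr_0)},\qquad\norm{\operatorname{ad}_H^m(a)}\le m!\,\big(2J(r_0+1)^d\big)^m\norm a .
\end{equation}
Applied to $u\in U_{\{i\}}$, the bound \eqref{eq:analytic} gives $u^*\sigma u\le C\sigma$. Hence condition (b) holds. We shall also use the elementary inequality
\begin{equation}\label{eq:module}
\norm{AXA'}_\sigma\le\norm A\,\norm X_\sigma\,\norm{\alpha_{\ii/2}(A')}.
\end{equation}

\subsection{Intertwining in the GNS space}

We first apply the intertwining lemma to the modular group.

\begin{lemma}\label{lem:modular}
For $A\in\M_B$, $X\in\M$ and $s\in\mathbb R$, one has
\begin{equation*}
\norm{[\alpha_s(A),X]}_\sigma\le C^{\abs B}\norm A\sum_{j\in B}\sum_{k\in\Lambda}e^{v\abs s-\mu\abs{j-k}}\norm{\partial_kX}_\sigma .
\end{equation*}
\end{lemma}
\begin{proof}
The maps $\alpha_s$ are isometries for $\norm\cdot_\sigma$, so the left side equals $\norm{[A,(\id-E_B)\alpha_{-s}X]}_\sigma$. By \eqref{eq:analytic} and \eqref{eq:module}, the maps $E_S$ and $[A,\cdot\,]$ have $\norm\cdot_\sigma$-norm at most $C^{\abs S}$ and $C^{\abs B}\norm A$. In view of \eqref{eq:tele}, the left side is thus at most $C^{\abs B}\norm A\sum_{j\in B}\norm{\partial_j\alpha_{-s}X}_\sigma$. The same bounds show that Lemma \ref{lem:intertwining} applies to $\G=\pm\ii\beta[H,\cdot\,]$ and the norm $\norm\cdot_\sigma$.
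\end{proof}

\begin{lemma}\label{lem:gap}
For every ball $B$ and every $X\in\M$, one has
\begin{equation*}
\min_{Y\in\M_{B^c}}\norm{X-Y}_\sigma^2\le C\abs B^C\sum_{j\in B}\norm{\partial_jX}_\sigma^2 .
\end{equation*}
\end{lemma}
\begin{proof}
First let $\beta\le\beta_0$, and take adjoints with respect to the inner product of $\norm\cdot_\sigma$. If we identify $X$ with $x=X\sigma^{1/2}$, then
\begin{equation*}
E_jx=\avg_{u\in U_{\{j\}}}u^*x\,\alpha_{\ii/2}(u),\qquad E_k^*x=\avg_{u\in U_{\{k\}}}u\,x\,\alpha_{-\ii/2}(u^*).
\end{equation*}
For $j\ne k$ the left factors commute. Expanding the right factors by \eqref{eq:nested}, we obtain
\begin{equation*}
\norm{[\partial_j,\partial_k^*]}_\sigma\le2\sum_{(m+m')r_0\ge\abs{j-k}}(C\beta)^{m+m'}
\end{equation*}
with $C$ independent of $\beta$. For small $\beta_0$, the sum of the right side over $k\ne j$ is at most $1/2$.

The Laplacian $\Delta=\sum_{k\in B}\partial_k^*\partial_k$ satisfies, for $j\in B$, the intertwining identity
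\begin{equation*}
\partial_j\Delta=\Big(\partial_j\partial_j^*+\sum_{k\in B\setminus\{j\}}\partial_k^*\partial_k\Big)\partial_j+\sum_{k\in B\setminus\{j\}}[\partial_j,\partial_k^*]\partial_k .
\end{equation*}
Since $\partial_j$ is idempotent, $\norm{\partial_j^*\partial_jX}_\sigma\ge\norm{\partial_jX}_\sigma$. Consequently,
\begin{equation*}
\norm{\Delta X}_\sigma^2=\sum_{j\in B}\langle\partial_jX,\partial_j\Delta X\rangle_\sigma\ge\frac12\sum_{j\in B}\norm{\partial_jX}_\sigma^2=\frac12\langle X,\Delta X\rangle_\sigma .
\end{equation*}
So the nonzero eigenvalues of $\Delta$ are at least $1/2$. As $\ker\Delta=\M_{B^c}$, the claim follows with constant $2$.

Now let $d=1$, and denote the minimum in the statement by $m(B)$. Split the interval $B$ into two adjacent intervals $B'$ and $B''$. Let $H'$ be the sum of the terms of $H$ that are supported in one of $B'$, $B''$, $B^c$. Then $H-H'$ consists of boundedly many terms. The operator $O(\theta)=e^{\theta H}e^{-\theta H'}$ solves $O'=e^{\theta H}(H-H')e^{-\theta H}O$, so $O(\beta/2)$ and its inverse are bounded by \eqref{eq:analytic} and Gronwall's inequality. Hence the norms $\norm{Xe^{-\beta H/2}}_2$ and $\norm{Xe^{-\beta H'/2}}_2$ are equivalent, uniformly in $B$. For the second norm, the projections onto $\M_{(B')^c}$ and $\M_{(B'')^c}$ are commuting slice maps. Therefore $m(B)\le C(m(B')+m(B''))$. We bisect $\lceil\log_2\abs B\rceil$ times and use $m(\{j\})\le\norm{\partial_jX}_\sigma^2$.
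\end{proof}

\subsection{Entropy production and conditional relative entropy}

To pass from these quadratic estimates to entropies, we use the variational representation of the relative entropy (compare \cite{Kos86}).

\begin{lemma}\label{lem:resolvent}
Let $\rho$ be positive definite. For $\lambda>0$, let $x_\lambda$ be the solution of $\sigma x+\lambda x\rho=\rho$. Then
\begin{itemize}
\item[(a)] $\rho=\int_0^\infty x_\lambda^*\sigma x_\lambda\,d\lambda$,
\item[(b)] $\I(\rho)=2\int_0^\infty\big(\sigma(\Gamma(x_\lambda^*))+\lambda\rho(\Gamma(x_\lambda))\big)\,d\lambda$ for every generator with $\L^\dagger\sigma=0$,
\item[(c)] $D_B(\rho)\le\avg_{u\in U_B}\int_0^\infty\big(\sigma(\abs{[u,x_\lambda^*]}^2)+\lambda\rho(\abs{[u,x_\lambda]}^2)\big)\,d\lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
With eigenvectors as in the proof of Theorem \ref{thm:criterion}, we have $x_\lambda f_k=\rho_k(\sigma+\lambda\rho_k)^{-1}f_k$. The integral $\int_0^\infty s(s+\lambda\rho_k)^{-1}(s+\lambda\rho_l)^{-1}d\lambda$ does not depend on $s>0$, and it equals $1/\rho_k$ if $k=l$. This gives (a).

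The concave quadratic functional
\begin{equation*}
x\mapsto2\operatorname{Re}\rho(x)-\sigma(xx^*)-\lambda\rho(x^*x)
\end{equation*}
has the unique maximizer $x_\lambda$. Its maximum is $Q_\lambda(\rho,\sigma)=\sum_{j,k}\abs{\langle e_j,f_k\rangle}^2\rho_k^2/(\sigma_j+\lambda\rho_k)$, and therefore
\begin{equation}\label{eq:kosaki}
D(\rho\|\sigma)=\int_0^\infty\Big(Q_\lambda(\rho,\sigma)-\frac{\tr\rho}{1+\lambda}\Big)d\lambda .
\end{equation}
We may differentiate the maximum while keeping $x=x_\lambda$ fixed. Thus
\begin{align*}
\frac d{dt}\Big|_{t=0}Q_\lambda(P_t^\dagger\rho,P_t^\dagger\sigma)&=-2\operatorname{Re}\rho(\L x)+\sigma(\L(xx^*))+\lambda\rho(\L(x^*x))\\
&=-2\sigma(\Gamma(x^*))-2\lambda\rho(\Gamma(x)),
\end{align*}
where the second equality uses that the functional is stationary at $x$ in the direction $\L x$. Since $x_\lambda=\lambda^{-1}\un+O(\lambda^{-2})$ as $\lambda\to\infty$, locally uniformly in $\rho$, we can differentiate \eqref{eq:kosaki} under the integral. This proves (b).

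The functionals for $(\rho,\sigma)$ and $(E_B\rho,E_B\sigma)$ agree on $\M_{B^c}$. Testing the second one with $E_Bx_\lambda$ gives
\begin{equation*}
Q_\lambda(\rho,\sigma)-Q_\lambda(E_B\rho,E_B\sigma)\le\sigma\big(\abs{x_\lambda^*-E_Bx_\lambda^*}^2\big)+\lambda\rho\big(\abs{x_\lambda-E_Bx_\lambda}^2\big).
\end{equation*}
Now (c) follows from $\abs{x-E_Bx}^2\le\avg_u\abs{x-u^*xu}^2=\avg_u\abs{[u,x]}^2$.
\end{proof}

By (b) and (c), $D_B$ is bounded by the entropy production of any $\sigma$-preserving generator that has the elements of $U_B$, with total rate one, among its jumps. We build such a generator with the coherent term of \cite{CKG23}. For self-adjoint $G$, let
\begin{equation}\label{eq:Theta}
\Theta(G)=\int_{\mathbb R}\alpha_{s-\ii/4}(G)\,\frac{ds}{\cosh(2\pi s)} .
\end{equation}
In the eigenbasis of $\sigma$, this map multiplies the entry $G_{jk}$ by $\sqrt{\sigma_j}/(\sqrt{\sigma_j}+\sqrt{\sigma_k})$. Hence
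\begin{equation}\label{eq:Theta2}
\Theta(G)+\Theta(G)^*=G,\qquad\Theta(G)\sigma+\sigma\Theta(G)^*=\sigma^{1/2}G\sigma^{1/2}.
\end{equation}

\begin{lemma}\label{lem:aux}
Let $B=B(i,\ell)$ and $b=\abs B+\log n$. There are an integer $0\le r\le Cb$ and a generator $\L_B$ with $\L_B^\dagger\sigma=0$, whose entropy production satisfies $\I_B\ge D_B$, such that
\begin{equation*}
\norm{\L_B^\dagger(Y\sigma Y^*)}_1\le n^{-3}\norm Y_\sigma^2,\qquad Y\in\M_{B(i,\ell+r)^c}.
\end{equation*}
\end{lemma}
\begin{proof}
For $u\in U_B$ let $\hat u=\alpha_{-\ii/2}(u^*)$. Define $\L_B$ by \eqref{eq:lindblad} with
\begin{equation*}
\Psi(A)=\avg_{u\in U_B}(u^*Au+\hat u^*A\hat u),\qquad\Theta=\Theta(\Psi(\un)).
\end{equation*}
We have $\Psi^\dagger(\sigma)=\avg_uu\sigma u^*+\sigma=\sigma^{1/2}\Psi(\un)\sigma^{1/2}$. So $\L_B^\dagger\sigma=0$ by \eqref{eq:Theta2}, and $\I_B\ge D_B$ by Lemma \ref{lem:resolvent}.

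Let $r\geq 0$ be arbitrary for now, and let $Y\in\M_{B(i,\ell+r)^c}$ with $\norm Y_\sigma=1$. For a unitary $u\in\M_B$, consider the entire function $g(z)=[\alpha_z(u),Y]$. Since $\partial_kY=0$ for $k\in B(i,\ell+r)$, Lemma \ref{lem:modular} gives $\norm{g(s)}_\sigma\le e^{Cb+v\abs s-\mu r}$ for real $s$. By \eqref{eq:analytic} and \eqref{eq:module}, $\norm{g(z)}_\sigma\le e^{Cb}$ for $\abs{\operatorname{Im}z}\le1$. The three-lines theorem, applied to $z\mapsto e^{-(z-s)^2}g(z)$, yields
\begin{equation}\label{eq:three}
\norm{g(s+\ii\theta)}_\sigma\le e^{Cb}\min\{1,e^{v\abs s-\mu r}\}^{1/4},\qquad\abs\theta\le3/4 .
\end{equation}
By the Leibniz rule and \eqref{eq:module}, a bound of the same form holds for the commutator of $Y$ with
\begin{equation*}
\alpha_{s-\ii/4}(\hat u^*\hat u)=\alpha_{s+\ii/4}(u)\,\alpha_{s-3\ii/4}(u^*).
\end{equation*}
Splitting the integral \eqref{eq:Theta} at $\abs s=\mu r/(2v)$, we conclude that each $V\in\{u,\hat u,\Theta\}$ satisfies
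\begin{equation*}
\norm V\le e^{Cb},\qquad\norm{VY\sigma^{1/2}-YV\sigma^{1/2}}_2\le e^{Cb-cr}.
\end{equation*}
By the Cauchy--Schwarz inequality, $\L_B^\dagger(Y\sigma Y^*)$ therefore differs from $Y\L_B^\dagger(\sigma)Y^*=0$ by at most $e^{Cb-cr}$ in trace norm. The constants do not depend on $r$, so it remains to take for $r$ a large multiple of $b$.
\end{proof}

\begin{proposition}\label{prop:blocks}
Let $\L$ be a generator with $\L^\dagger\sigma=0$ and
\begin{equation}\label{eq:coercive}
\sum_{j\in\Lambda}\norm{\partial_jX}_\sigma^2\le C\sigma(\Gamma(X)),\qquad X\in\M .
\end{equation}
Then condition (d) of Theorem \ref{thm:criterion} holds.
\end{proposition}
\begin{proof}
Let $\rho$ be a faithful state, and put $X_\lambda=x_\lambda^*$. By Lemma \ref{lem:resolvent}(a), $\int_0^\infty\norm{X_\lambda}_\sigma^2\,d\lambda=1$. Take $B$, $b$, $r$ as in Lemma \ref{lem:aux}, and put $B^+=B(i,\ell+r)$. Let $Y_\lambda$ be the orthogonal projection of $X_\lambda$ onto $\M_{(B^+)^c}$ with respect to $\norm\cdot_\sigma$, and set
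\begin{equation*}
\rho'=\int_0^\infty Y_\lambda\sigma Y_\lambda^*\,d\lambda+n^{-2}\sigma .
\end{equation*}
Then $\norm{\log\rho'-\log\sigma}\le Cn$ and $\norm{\L_B^\dagger\rho'}_1\le n^{-3}$. Hence $D_B(\rho')\le\I_B(\rho')\le Cn^{-2}$.

With $\mathcal H=(\mathbb C^q)^{\otimes\Lambda}$, we regard the rows
\begin{equation*}
\mathbf X=\big((X_\lambda\sigma^{1/2})_{\lambda>0},\,0\big),\qquad\mathbf Y=\big((Y_\lambda\sigma^{1/2})_{\lambda>0},\,n^{-1}\sigma^{1/2}\big)
\end{equation*}
as Hilbert--Schmidt operators from $L^2((0,\infty);\mathcal H)\oplus\mathcal H$ to $\mathcal H$. They satisfy $\mathbf X\mathbf X^*=\rho$, $\mathbf Y\mathbf Y^*=\rho'$, $\norm{\mathbf Y}_2\le2$ and $1/n\le\norm{\mathbf X-\mathbf Y}_2\le2$. Apply Lemma \ref{lem:semi} with center $\mathbf Y$ and increment $\mathbf X-\mathbf Y$, discard the nonnegative term $\Phi_B(2\mathbf Y-\mathbf X)$, and then use Lemma \ref{lem:gap}. This gives
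\begin{equation*}
D_B(\rho)\le2D_B(\rho')+Cb\norm{\mathbf X-\mathbf Y}_2^2\le Cb\Big(n^{-2}+\abs{B^+}^C\sum_{j\in B^+}\int_0^\infty\norm{\partial_jX_\lambda}_\sigma^2\,d\lambda\Big).
\end{equation*}
We now sum over the centers $i$. The quantities $b$ and $\abs{B^+}$, and the number of balls $B^+$ that contain a given site, are all at most $C(\ell\log n)^C$. Finally, \eqref{eq:coercive} and Lemma \ref{lem:resolvent}(b) give
\begin{equation*}
\sum_{j\in\Lambda}\int_0^\infty\norm{\partial_jX_\lambda}_\sigma^2\,d\lambda\le C\int_0^\infty\sigma(\Gamma(x_\lambda^*))\,d\lambda\le C\I(\rho).\qedhere
\end{equation*}
\end{proof}

\subsection{The sampler of Chen, Kastoryano and Gily\'en}

Let $\mathcal A_i$ be a basis of the traceless self-adjoint operators at site $i$ that is orthonormal for the normalized trace. If $q$ is a power of two, we take the nonidentity Pauli operators. For $a\in\mathcal A_i$, let $a(t)=e^{\ii tH}ae^{-\ii tH}=\alpha_{-t/\beta}(a)$ and
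\begin{equation*}
V_a(\omega)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}f(t)e^{-\ii\omega t}a(t)\,dt,\qquad f(t)=(2/\pi)^{1/4}\beta^{-1/2}e^{-t^2/\beta^2}.
\end{equation*}
Let $\gamma$ be the Gaussian weight $e^{-(\beta\omega+1)^2/2}$ or the Metropolis weight $e^{-\max\{\beta\omega+1/2,\,0\}}$. The sampler of \cite{CKG23} is $\L=\sum_i\L_i$, where $\L_i$ is given by \eqref{eq:lindblad} with
\begin{equation*}
\Psi_i(A)=\sum_{a\in\mathcal A_i}\int_{\mathbb R}\gamma(\omega)V_a(\omega)^*AV_a(\omega)\,d\omega,\qquad\Theta_i=\Theta(\Psi_i(\un)).
\end{equation*}
This agrees with the usual definition, because $\Theta(G)=\frac12\big(\id-\tanh(\frac\beta4\operatorname{ad}_H)\big)(G)$. The generator is KMS-symmetric with respect to $\sigma$ \cite{CKG23}.

\begin{lemma}\label{lem:CKG}
The sampler is quasi-local and satisfies \eqref{eq:coercive}.
\end{lemma}
\begin{proof}
Let $E=E_{B(i,r)^c}$ and $a\in\mathcal A_i$. Lemma \ref{lem:intertwining} for the operator norm gives $\norm{(\id-E)\alpha_s(a)}\le Ce^{v\abs s-cr}$ for real $s$. As in \eqref{eq:three}, it follows that
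\begin{equation}\label{eq:tail}
\norm{(\id-E)\alpha_{s+\ii\theta}(a)}\le C\min\{1,e^{v\abs s-cr}\}^{1/4},\qquad\abs\theta\le3/4 .
\end{equation}
Suppose that $V$ and $V'$ are formed like $V_a$ from arbitrary bounded operator functions $A(t)$ and $A'(t)$. Since $\gamma\le1$, the Cauchy--Schwarz inequality and Plancherel's theorem give
\begin{equation*}
\Big\|\int\gamma\,V^*XV'\,d\omega\Big\|\le\norm X\Big(\int f^2\norm A^2\,dt\Big)^{1/2}\Big(\int f^2\norm{A'}^2\,dt\Big)^{1/2}.
\end{equation*}
Both $\Psi_i(X)$ and $\alpha_{s-\ii/4}(\Psi_i(\un))=\sum_a\int\gamma\,\alpha_{s+\ii/4}(V_a)^*\alpha_{s-\ii/4}(V_a)\,d\omega$ are sums of such expressions. Hence $\norm{\L_i}\le C$. By \eqref{eq:tail} and the decay of $f$ and $1/\cosh$, replacing every $\alpha_z(a)$ by $E\alpha_z(a)$ changes $\L_i$ by at most $Ce^{-cr}$. The resulting map is supported in $B(i,r)$, which proves quasi-locality.

To prove \eqref{eq:coercive}, let $k_M\ge0$ be the Fej\'er kernel, whose Fourier transform is $(1-\abs\omega/M)_+$. Let $\nu_M$ be the probability measure with density proportional to $k_Mf$, and put $\tilde a=\int a(t)\,d\nu_M(t)$. This operator is a constant multiple of $\int(1-\abs\omega/M)_+V_a(\omega)\,d\omega$. As $\gamma$ has a positive lower bound on $[-M,M]$, we get
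\begin{equation*}
\sum_i\sum_{a\in\mathcal A_i}\norm{[\tilde a,X]}_\sigma^2\le C_M\,\sigma(\Gamma(X)).
\end{equation*}
On the other hand, $a(t)-a=\ii\int_0^t\alpha_{-s/\beta}([H,a])\,ds$, and $[H,a]$ is a bounded element of $\M_{B(i,r_0)}$. By Lemma \ref{lem:modular},
\begin{equation*}
\norm{[a-\tilde a,X]}_\sigma\le C\kappa_M\sum_ke^{-\mu\abs{i-k}}\norm{\partial_kX}_\sigma,\qquad\kappa_M=\int\abs te^{v\abs t/\beta}\,d\nu_M(t).
\end{equation*}
Here $\kappa_M\to0$ as $M\to\infty$, because $\abs te^{v\abs t/\beta}f(t)$ is bounded, continuous and zero at the origin.

Finally, $\partial_iX=\avg_{u\in U_{\{i\}}}u^*[u,X]$, so $\norm{\partial_iX}_\sigma\le C\sum_{a\in\mathcal A_i}\norm{[a,X]}_\sigma$. Combining these bounds with Young's convolution inequality, we arrive at
\begin{equation*}
\sum_i\norm{\partial_iX}_\sigma^2\le CC_M\,\sigma(\Gamma(X))+C\kappa_M^2\sum_i\norm{\partial_iX}_\sigma^2 .
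\end{equation*}
For a large $M$, independent of $n$, the last term can be absorbed into the left side.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $H$ be a Hamiltonian of range $r_0$ and strength $J$ on a box in $\mathbb Z^d$ with $n\ge3$ sites of dimension $q$. Let $\L$ be the sampler of Chen, Kastoryano and Gily\'en at a fixed inverse temperature $\beta>0$. Assume one of the following:
\begin{itemize}
\item[(a)] $d=1$, with arbitrary $\beta$ and $q$, and with the Gaussian or the Metropolis weight;
\item[(b)] $\beta\le\beta_0(d,q,r_0,J)$, with arbitrary $d$, with $q$ a power of two, and with the Gaussian weight.
\end{itemize}
Then there are $c,C>0$, depending only on $d,q,r_0,J,\beta$, such that for every $\epsilon\in(0,1/2)$,
\begin{equation*}
\tmix(\epsilon)-\tmix(1-\epsilon)\le C\log\frac{\log n}\epsilon ,
\end{equation*}
and $c\log n\le\tmix(1-\epsilon)\le\tmix(\epsilon)\le C\log n$ for $n\ge n_0(\epsilon)$. In particular, every sequence of such samplers with $n\to\infty$ exhibits cutoff. The bound on the window also holds from each product state.
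\end{theorem}
\begin{proof}
We check the four conditions of Theorem \ref{thm:criterion}. Quasi-locality is part of Lemma \ref{lem:CKG}, and $E_i\sigma\le C\sigma$ follows from \eqref{eq:analytic}. The inequality $\I(\rho)\ge cD(\rho\|\sigma)$, with $c$ independent of $n$, is \cite[Theorem 1.1]{GGW26} in case (a) and the main theorem of \cite{CDL26} in case (b), after decreasing $\beta_0$ if necessary. The last condition follows from Lemma \ref{lem:CKG} and Proposition \ref{prop:blocks}. Since $\L$ is KMS-symmetric, both parts of Theorem \ref{thm:criterion} apply.
\end{proof}

\begin{remark}
The restrictions on $q$ and on the weight in (b) are needed only to quote \cite{CDL26}. In the two regimes of this section, the proof gives cutoff for every quasi-local KMS-symmetric sampler that satisfies \eqref{eq:coercive} and a size-independent modified logarithmic Sobolev inequality.
\end{remark}

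\end{document}
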